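\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\de}{\coloneqq}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\dif}[1]{\,\mathrm{d}#1}
\newcommand{\rad}{\operatorname{rad}}

\title[A short proof of an explicit zero density estimate]{A short proof of an explicit zero density estimate near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2019, A.~Simoni\v{c} made explicit Selberg's estimate $N(\sigma,T)\ll T^{1-\frac14\left(\sigma-\frac12\right)}\log T$ for the zeros of the Riemann zeta-function. We give a short proof of the stronger inequality $N(\sigma,T)\leq 2T^{\frac32-\sigma}\log T$, valid for $1/2\leq\sigma\leq1$ and $T\geq10^{10}$. It rests on one mean square, weighted by the Poisson kernel, and needs neither the approximate functional equation nor Littlewood's lemma.
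\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Write $\rho=\beta+\ie\gamma$ for the nontrivial zeros of $\zeta(s)$, always listed with multiplicity. The function $N(T)$ counts those with $0<\gamma\leq T$, and $N(\sigma,T)$ counts those which also satisfy $\beta>\sigma$. Rosser \cite[Theorem 19]{Rosser} proved that
\[
\left|N(T)-\frac{T}{2\pi}\log\frac{T}{2\pi e}-\frac78\right|\leq 0.137\log T+0.443\log\log T+1.588
\]
for $T\geq1467$. Since the zeros are symmetric about the critical line, this gives
\begin{equation}
\label{eq:trivial}
N(\sigma,T)\leq\frac12N(T)\leq\frac{T\log T}{4\pi}\qquad\left(\sigma\geq 1/2,\ T\geq10^{10}\right).
\end{equation}
Selberg \cite[Theorem 1]{Selberg} showed that
\begin{equation}
\label{eq:selberg}
N(\sigma,T)\ll T^{1-\theta\left(\sigma-\frac12\right)}\log T
\end{equation}
holds uniformly for $\sigma\geq1/2$ with $\theta=1/4$; see also \cite[Chapter IX]{Titchmarsh}. Jutila \cite{Jutila} obtained every $\theta<1$. Conrey \cite{Conrey} announced every $\theta<8/7$, and a proof was given by Baluyot \cite{Baluyot}.

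Several explicit density estimates are available, for instance \cite{KLN,CS,CPT}.\footnote{A footnote in \cite{CPT} mentions an announced proof of the Riemann Hypothesis. We have not seen that work, and nothing here depends on it.} These carry at least two logarithms, and so do not give \eqref{eq:selberg} when $\sigma$ is very close to $1/2$. The work closest to ours is that of Simoni\v{c} \cite[Theorem 1]{Simonic}. For $T\geq3.0610046\cdot10^{10}$ and $\sigma\in[1/2,0.831]$ he proved
\begin{multline}
\label{eq:simonic}
N(\sigma,2T)-N(\sigma,T)\leq 10395.2\,T^{1-\frac14\left(\sigma-\frac12\right)}\log T\\
+1.104\log^2T+0.173\log T\log\log T+0.51\log T.
\end{multline}
His proof follows Selberg's. It establishes an explicit approximate functional equation, deduces a twisted second moment by estimating nine integrals, and concludes with Littlewood's lemma and bounds for the argument of the mollified zeta-function.

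We prove the following explicit form of \eqref{eq:selberg} with $\theta=1$.

\begin{theorem}
\label{thm:main}
If $T\geq10^{10}$ and $\sigma\in[1/2,1]$, then
\[
N(\sigma,T)\leq 2\,T^{1-\left(\sigma-\frac12\right)}\log T.
\]
\end{theorem}

Applying this at height $2T$, and noting that $2^{3/2-\sigma}\leq2$ and $\log(2T)\leq1.031\log T$, we recover Simoni\v{c}'s theorem with room to spare.

\begin{corollary}
If $T\geq10^{10}$ and $\sigma\in[1/2,1]$, then
\[
N(\sigma,2T)-N(\sigma,T)\leq 4.13\,T^{1-\left(\sigma-\frac12\right)}\log T.
\]
In particular, \eqref{eq:simonic} holds throughout its stated range.
\end{corollary}

The idea is to replace the average over $[T,2T]$ by an average against $T/\left(\pi\left(T^2+t^2\right)\right)$, which shortens both halves of the argument. First, the Fourier transform of this weight is $e^{-T|x|}$. The off-diagonal terms of the second moment are therefore sums of a positive function with a single maximum, and comparing these sums with integrals is accurate enough. This is done in Section \ref{sec:moment}. Second, the weight is the Poisson kernel of the half-plane $\Re\{s\}>\sigma$ at the point $\sigma+T$, where the mollified zeta-function is almost exactly $1$. Cauchy's formula then bounds the number of zeros directly, and no argument has to be estimated. This is done in Section \ref{sec:density}, which ends with the proof of Theorem \ref{thm:main}.

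The ingredients have known sources. The mollifier, and the observation that the secondary main term has a favourable sign, are Selberg's \cite{Selberg}. Separating the diagonal where the series converge absolutely, and then continuing analytically, is Atkinson's method \cite{Atkinson}. Second moments of $\zeta(s)$ against Cauchy densities were studied by Lifshits and Weber \cite{LW}. Lemma \ref{lem:zeros} adapts the Blaschke product arguments of Balazard, Saias and Yor \cite{BSY} and Burnol \cite{Burnol}, who work in $\Re\{s\}>1/2$ at the point $s=1$. What we have not found elsewhere is their combination, with the point moved out to $\sigma+T$.

Apart from \eqref{eq:trivial}, we quote only two textbook facts about the size of $\zeta(s)$, see \cite[\S2.1 and \S5.1]{Titchmarsh}. One is
\begin{equation}
\label{eq:real}
\frac{1}{x-1}\leq\zeta(x)\leq\frac{x}{x-1}\qquad(x>0,\ x\neq1),
\end{equation}
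which is immediate from $\zeta(x)=x/(x-1)-x\int_1^\infty\{y\}y^{-1-x}\dif{y}$. The other is the convexity bound
\begin{equation}
\label{eq:convex}
\zeta(s)\ll_\varepsilon(1+|s|)^{\max\left\{0,\frac{1-\Re\{s\}}{2}\right\}+\varepsilon}\qquad\left(\Re\{s\}\geq0,\ |s-1|\geq1\right).
\end{equation}
It serves only to justify convergence and moving contours, so its constant plays no role. No numerical information on zeros is used.

\section{Explicit second power moment with the Poisson weight}
\label{sec:moment}

Throughout, $T\geq100$ is real, $X\geq2$ is an integer, and $\lambda_1,\ldots,\lambda_X\in[-1,1]$. The letters $k$ and $l$ run over $1,\ldots,X$, while $(k,l)$ and $[k,l]$ are their greatest common divisor and least common multiple. Put
\[
S(s)\de\sum_{k}\frac{\lambda_k}{k^s},\qquad \Phi(s)\de\zeta(s)S(s),\qquad Q(z)\de\sum_{k,l}\frac{\lambda_k\lambda_l}{[k,l]^{2z}},
\]
and, for $\sigma>1/2$ with $\sigma\neq1$,
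\[
I(\sigma)\de\frac{T}{\pi}\int_{-\infty}^{\infty}\frac{|\Phi(\sigma+\ie t)|^2}{T^2+t^2}\dif{t}.
\]

\begin{theorem}
\label{thm:moment}
For $\sigma\in(1/2,1)$ we have
\[
I(\sigma)\leq\zeta(2\sigma)Q(\sigma)+\frac{2\zeta(2\sigma)X^2}{T^{2\sigma}}+\frac{2X^{2-2\sigma}\log(eX)}{(1-\sigma)^2T}.
\]
\end{theorem}

\subsection{Setting of the proof}

Let $\Omega$ be the strip $1/2<\Re\{z\}<3/2$. For $z\in\Omega$ and $x\geq0$ define
\[
f_z(x)\de\frac{x^{T-z}}{(1+x)^{T+z}},\qquad B(z)\de\int_0^\infty f_z(x)\dif{x},\qquad Q^*(z)\de\sum_{k,l}\frac{\lambda_k\lambda_l}{kl}(k,l)^{2-2z}.
\]
Both $B$ and $Q^*$ are holomorphic in $\Omega$. We will evaluate $I(\sigma)$ for $\sigma>1$, and then follow the formula across $\sigma=1$.

For $\tau>0$ let $\varphi_\tau(r)\de r^\tau\prod_{p|r}\left(1-p^{-\tau}\right)$. This is positive and satisfies $\sum_{r|n}\varphi_\tau(r)=n^\tau$. Hence, for real $x_k$, we have Selberg's diagonalisation
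\begin{equation}
\label{eq:diag}
\sum_{k,l}x_kx_l(k,l)^\tau=\sum_{r\leq X}\varphi_\tau(r)\Biggl(\sum_{k\colon r|k}x_k\Biggr)^2\geq0.
\end{equation}

\subsection{Two lemmas}

\begin{lemma}
\label{lem:right}
There is a function $R$, holomorphic in $\Omega$, with the following properties. For $\sigma\in(1,3/2)$ we have $I(\sigma)=D(\sigma)$, where
\[
D(z)\de\zeta(2z)Q(z)+2\zeta(2z-1)B(z)Q^*(z)+2R(z).
\]
For $\sigma\in(1/2,1)$ we have $|R(\sigma)|\leq\zeta(2\sigma)X^2T^{-2\sigma}$.
\end{lemma}

\begin{proof}
Let $\sigma\in(1,3/2)$. Then $\Phi(\sigma+\ie t)=\sum_n a_nn^{-\sigma-\ie t}$ converges absolutely, with $a_n=\sum_{k|n}\lambda_k$. Square, integrate termwise using
\[
\frac T\pi\int_{-\infty}^\infty\frac{(n/m)^{\ie t}}{T^2+t^2}\dif{t}=\left(\frac nm\right)^T\qquad(n\leq m),
\]
and write $m=n+h$. This gives
\begin{equation}
\label{eq:split}
I(\sigma)=\sum_{n\geq1}\frac{a_n^2}{n^{2\sigma}}+2\sum_{k,l}\lambda_k\lambda_l\sum_{h\geq1}\frac{1}{h^{2\sigma}}\sum_{\substack{n\geq1\\ k|n,\ l|n+h}}f_\sigma\left(\frac nh\right).
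\end{equation}
The first sum equals $\zeta(2\sigma)Q(\sigma)$. The innermost sum is empty unless $(k,l)\mid h$, and then $n$ runs through one residue class $\nu=\nu(k,l,h)$ modulo $[k,l]$. Put $\psi(y)\de\{y\}-1/2$. As $f_\sigma$ vanishes at $0$ and at $\infty$, Euler's summation formula shows that this sum is
\[
\frac{h}{[k,l]}B(\sigma)+\int_0^\infty\psi\left(\frac{hx-\nu}{[k,l]}\right)f_\sigma'(x)\dif{x}.
\]
Summing over the multiples $h$ of $(k,l)$, the first term contributes $2\zeta(2\sigma-1)B(\sigma)Q^*(\sigma)$ to \eqref{eq:split}. The second contributes $2R(\sigma)$, where
\[
R(z)\de\sum_{k,l}\lambda_k\lambda_l\sum_{\substack{h\geq1\\ (k,l)|h}}\frac{1}{h^{2z}}\int_0^\infty\psi\left(\frac{hx-\nu}{[k,l]}\right)f_z'(x)\dif{x}.
\]
Now
\[
f_z'(x)=f_z(x)\frac{T-z-2zx}{x(1+x)}\ll\frac{1}{1+x^2}
\]
locally uniformly for $z\in\Omega$. So the integrals are holomorphic in $z$ and locally bounded independently of $h$, and $R$ is holomorphic in $\Omega$.

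Finally, let $\sigma\in(1/2,1)$. The formula for $f_\sigma'$ shows that $f_\sigma$ first increases and then decreases. Each integral in $R(\sigma)$ is thus at most $\frac12\int_0^\infty|f_\sigma'|=\max f_\sigma$ in absolute value. With $y=1/(1+x)$ we have
\[
f_\sigma(x)=y^{2\sigma}(1-y)^{T-\sigma}\leq y^{2\sigma}e^{-(T-\sigma)y}\leq\left(\frac{2\sigma}{e(T-\sigma)}\right)^{2\sigma}\leq T^{-2\sigma},
\]
and the bound for $R(\sigma)$ follows.
\end{proof}

\begin{lemma}
\label{lem:left}
For $\sigma\in(1/2,1)$ we have $I(\sigma)=D(\sigma)-2P(\sigma)$, where
\[
P(z)\de\frac{2T\,S(1)\,\Phi(2z-1)}{T^2-(1-z)^2}.
\]
\end{lemma}

\begin{proof}
For $z\in\Omega$ consider
\[
J(z)\de\frac{1}{2\pi\ie}\int_{\frac12-\ie\infty}^{\frac12+\ie\infty}\Phi(z+w)\Phi(z-w)\frac{2T}{T^2-w^2}\dif{w}.
\]
By \eqref{eq:convex} the integrand is $O\left(|w|^{-6/5}\right)$ as $|w|\to\infty$ in $0\leq\Re\{w\}\leq1/2$, locally uniformly in $z$. On the path we have $\Re\{z-w\}<1<\Re\{z+w\}$, so no pole is met and $J$ is holomorphic in $\Omega$.

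Take $z=\sigma\neq1$ real and move the path to $\Re\{w\}=0$, where the integral is $I(\sigma)$. The only possible pole in between is at $w=|1-\sigma|$. For $\sigma<1$ it comes from $\Phi(\sigma+w)$ and has residue $P(\sigma)$. For $\sigma>1$ it comes from $\Phi(\sigma-w)$ and has residue $-P(\sigma)$. Therefore
\[
J(\sigma)=I(\sigma)+P(\sigma)\quad(\sigma<1),\qquad J(\sigma)=I(\sigma)-P(\sigma)\quad(\sigma>1).
\]
By Lemma \ref{lem:right}, $J=D-P$ on $(1,3/2)$. Both sides are holomorphic in the connected set $\Omega\setminus\{1\}$, so they agree there. For $\sigma<1$ we conclude that $I=J-P=D-2P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}

Let $\sigma\in(1/2,1)$. We have $\zeta(2\sigma-1)<0$ by \eqref{eq:real}, $Q^*(\sigma)\geq0$ by \eqref{eq:diag}, and $B(\sigma)>0$. The middle term of $D(\sigma)$ may therefore be dropped, and the two lemmas give
\[
I(\sigma)\leq\zeta(2\sigma)Q(\sigma)+2\zeta(2\sigma)X^2T^{-2\sigma}+2|P(\sigma)|.
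\]
To bound $P(\sigma)$, use $T^2-(1-\sigma)^2\geq T^2/2$ together with
\[
|S(1)|\leq\log(eX),\qquad|S(2\sigma-1)|\leq\frac{X^{2-2\sigma}}{2-2\sigma},\qquad|\zeta(2\sigma-1)|\leq\frac{1}{2-2\sigma}.
\]
This yields the last term in the theorem. \qed

\section{The zero density estimate}
\label{sec:density}

\subsection{The mollifier}

We use Selberg's weights, written so that the bound $|\lambda_k|\leq1$ is visible.

\begin{lemma}
\label{lem:mollifier}
Given $\sigma>1/2$ and $X$, one can choose $\lambda_1,\ldots,\lambda_X\in[-1,1]$ with $\lambda_1=1$ and
\[
\zeta(2\sigma)Q(\sigma)\leq\frac{1}{1-X^{1-2\sigma}}.
\]
\end{lemma}

\begin{proof}
Put $\tau\de2\sigma$ and $\rad(n)\de\prod_{p|n}p$. For squarefree $r$, the sum of $n^{-\tau}$ over all $n$ with $\rad(n)=r$ is $1/\varphi_\tau(r)$. Define
\[
G\de\sum_{\rad(n)\leq X}\frac{1}{n^{\tau}}=\sum_{r\leq X}\frac{\mu^2(r)}{\varphi_\tau(r)},\qquad
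\lambda_k\de\frac{\mu(k)}{G}\sum_{n\colon\rad(kn)\leq X}\frac{1}{n^{\tau}}.
\]
Then $\lambda_1=1$ and $|\lambda_k|\leq1$, and the formula would give $0$ for $k>X$. The sum of $\mu(k)$ over $k$ with $r\mid k\mid m$ is $\mu(r)$ if $\rad(m)=r$, and is $0$ otherwise. Writing $m=kn$, we obtain for $r\leq X$ that
\[
\sum_{k\colon r|k}\frac{\lambda_k}{k^\tau}=\frac1G\sum_{\rad(m)\leq X}\frac{1}{m^\tau}\sum_{k\colon r|k|m}\mu(k)=\frac{\mu(r)}{G\varphi_\tau(r)}.
\]
So \eqref{eq:diag} with $x_k=\lambda_kk^{-\tau}$ gives $Q(\sigma)=1/G$. It remains to note that, by \eqref{eq:real},
\[
\zeta(\tau)-G\leq\sum_{n>X}\frac{1}{n^\tau}\leq\frac{X^{1-\tau}}{\tau-1}\leq X^{1-\tau}\zeta(\tau).\qedhere
\]
\end{proof}

\subsection{Counting zeros}

The next lemma takes the place of Littlewood's.

\begin{lemma}
\label{lem:zeros}
If $\lambda_1=1$ and $\sigma\in(1/2,1)$, then
\[
\sum_{\substack{\beta>\sigma\\ 0<\gamma\leq T}}(\beta-\sigma)\leq0.26\left(T\log I(\sigma)+5\right).
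\]
\end{lemma}

\begin{proof}
For $\Re\{a\}>\sigma$ let $b_a(s)\de(s-a)/(s+\bar a-2\sigma)$. This function has modulus $1$ on $\Re\{s\}=\sigma$, has its pole to the left of that line, and tends to $1$ at infinity. Set
\[
g(s)\de\Biggl(\Phi(s)\,b_1(s)\prod_{\substack{\beta>\sigma\\ 0<|\gamma|\leq T}}\frac{1}{b_\rho(s)}\Biggr)^2.
\]
The product is finite. Thus $g$ is holomorphic for $\Re\{s\}\geq\sigma$, and it is $O\left(|s|^{2/3}\right)$ there by \eqref{eq:convex}. Integrating $2Tg(s)/\left(T^2-(s-\sigma)^2\right)$ along $\Re\{s\}=\sigma$ and closing the contour to the right, we find
\begin{equation}
\label{eq:poisson}
|g(\sigma+T)|=\left|\frac T\pi\int_{-\infty}^\infty\frac{g(\sigma+\ie t)}{T^2+t^2}\dif{t}\right|\leq I(\sigma).
\end{equation}
Now we bound the left-hand side from below. We have
\[
\Phi(\sigma+T)\geq1-\sum_{n\geq2}n^{-T}\geq1-\frac1T,\qquad b_1(\sigma+T)\geq\frac{T-1/2}{T+1/2}\geq1-\frac1T,
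\]
and $(1-1/T)^4\geq e^{-5/T}$. For each zero in the product, $\delta\de\beta-\sigma$ lies in $(0,1/2]$, so
\[
|b_\rho(\sigma+T)|^2=1-\frac{4T\delta}{(T+\delta)^2+\gamma^2}\leq\exp\left(-\frac{4\delta}{2.08\,T}\right).
\]
These zeros come in conjugate pairs. If $\Sigma$ denotes the sum in the lemma, \eqref{eq:poisson} therefore gives $8\Sigma/(2.08\,T)-5/T\leq\log I(\sigma)$, as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $T\geq10^{10}$ and $L\de\log T$. If $T^{\sigma-1/2}\leq8\pi$, the theorem follows from \eqref{eq:trivial}. Assume the contrary, and put
\[
\alpha\de\sigma-\frac1L,\qquad u\de2\alpha-1,\qquad\eta\de T^{-u/2}=e\,T^{\frac12-\sigma}<\frac{e}{8\pi}<\frac19.
\]
Then $4/L<u\leq1-2/L$. In particular $\alpha\in(1/2,1)$ and $uT>10^9$. Choose $X\de\bigl\lceil\sqrt{uT}\,\bigr\rceil$, so that
\[
X^2\leq1.01\,uT,\qquad X\leq\sqrt T,\qquad X^{-u}\leq u^{-u/2}\eta\leq e^{1/(2e)}\eta\leq1.21\eta.
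\]
Take the weights of Lemma \ref{lem:mollifier} for $\alpha$ and $X$. Since $\zeta(2\alpha)\leq2/u$ and $1-\alpha\geq1/L$, the three terms of Theorem \ref{thm:moment} at $\alpha$ satisfy
\begin{align*}
\zeta(2\alpha)Q(\alpha)&\leq\frac{1}{1-1.21\eta}\leq1+1.4\eta,\\
\frac{2\zeta(2\alpha)X^2}{T^{1+u}}&\leq4.04\eta^2\leq0.45\eta,\\
\frac{2X^{1-u}\log(eX)}{(1-\alpha)^2T}&\leq\frac{2.42L^3}{\sqrt T}\,\eta\leq0.3\eta.
\end{align*}
In the last line we used that $L^3/\sqrt T$ is decreasing for $T\geq10^{10}$ and is less than $0.123$ at $T=10^{10}$. Hence $\log I(\alpha)\leq2.15\eta$.

Every zero counted by $N(\sigma,T)$ has $\beta-\alpha>1/L$. By Lemma \ref{lem:zeros} at $\alpha$, and because $\eta T\geq\sqrt T\geq10^5$,
\[
N(\sigma,T)\leq0.26L\left(2.15\,\eta T+5\right)\leq0.56\,\eta TL=0.56e\,T^{\frac32-\sigma}\log T.
\]
As $0.56e<2$, the theorem is proved. \qed

\end{document}
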